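\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ox}{\otimes}

\begin{document}
\title{Sasakian manifolds with large nullity and $3$-Sasakian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
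In the first part, we construct, in each dimension $4k+3\geq 7$, infinitely many
compact simply connected Sasakian manifolds whose $1$-nullity has constant rank
three and which are neither Einstein nor locally homogeneous. This answers in
the negative the question whether a complete Sasakian manifold with proper
$1$-nullity of rank three is locally $3$-Sasakian.

In the second part, we show that no other kind of curvature can occur. A
complete Sasakian manifold of non-constant curvature whose $1$-nullity has
constant rank at least two is real analytic. Either it is locally $3$-Sasakian,
or its curvature tensor has, on a dense open set, the algebraic form found in
our examples. In particular, the question has a positive answer exactly for
Einstein metrics. Compactness is not assumed.
\end{abstract}

\tableofcontents

\section{Introduction and basic notions}
\subsection{Introduction and summary}

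The $1$-nullity of a Riemannian manifold $(M,g)$ consists of the directions in
which the curvature is that of the unit sphere,
\[
\N_x:=\{Z\in T_xM\ |\ R(X,Y)Z=g(Y,Z)X-g(X,Z)Y\ \text{ for all } X,Y\}.
\]
On a Sasakian manifold it contains the Reeb vector field, and on a $3$-Sasakian
manifold it contains three of them. It is natural to ask whether a large nullity
can have any other cause. This problem is studied in \cite{N26}, in connection
with a conjecture of Blair and Gouli-Andreou. There, a nullity of rank three is
shown to come from a local $3$-Sasakian structure if a certain skew-symmetry
condition holds. The condition fails for some incomplete examples, even
Sasaki--Einstein ones. The following question is left open in \cite{N26}:
\begin{quote}
\emph{Is every complete Sasakian manifold whose $1$-nullity is proper and of
rank three locally $3$-Sasakian?}
\end{quote}
We answer this question, and we determine the curvature of the exceptions.

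\subsubsection*{Part one (Section 2)}
The answer is no. We reduce a complex quadric cone by a circle action which
preserves the defining equation only up to a phase. If the coefficients of the
quadric are the geometric means of the weights, the nullity of the resulting
Sasakian manifold has constant rank three. When the phase is trivial, these are
the $3$-Sasakian manifolds of Boyer, Galicki and Mann \cite{BGM94}. Otherwise
they are not Einstein, and in general not locally homogeneous
(Theorem \ref{thm.ex}). In dimension $7$, the underlying manifolds are the spaces
of Aloff--Wallach and Eschenburg \cite{AW75,Es82}. Their curvature has a simple
form, which we call \emph{quadric type}.

\subsubsection*{Part two (Sections 3--5)}
Let $M^{2n+1}$ be a complete Sasakian manifold, not of constant curvature, with
$\dim\N_x\geq2$ everywhere. Assume that $\N$ has constant rank or that $g$ is
analytic. Theorem \ref{thm.main} states that $M$ is locally $3$-Sasakian, or
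else of quadric type on a dense open set. In the second case $\Ric-2n\,g$ is
indefinite. Hence a complete Sasaki--Einstein manifold with $\dim\N_x\geq 2$
everywhere has constant curvature or is locally $3$-Sasakian
(Corollary \ref{cor.E}). By the examples of \cite{N26} and of Part one, neither
completeness nor the Einstein condition can be dropped.

The proof takes place on the space of leaves of $\N$. We show that it carries a
paraconformal structure in the sense of \cite{BE91}, and that the curvature is a
quartic form. The failure of the leaves to be twistor lines is measured by the
centroid of this quartic, an algebra introduced by Harrison \cite{Ha75}. The main
work is to prove that the centroid is trivial. Idempotents are excluded by a
local argument in the spirit of the Goldberg--Sachs theorem \cite{GS62}.
Nilpotent elements produce a geodesic along which the curvature blows up; here
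we use the Riccati equation as Ferus did \cite{Fe70}.

\begin{notation}
Hermitian forms are linear in the first argument. We identify the tangent bundle
of a K\"ahler manifold with its $(1,0)$-part and write $\bar Y$ for $Y^{0,1}$.
\end{notation}

\subsection{Review of nullity and of the K\"ahler cone}\label{sec.rev}

A manifold $(M^{2n+1},g)$ is Sasakian if its cone
$(C,\bar g)=(M\times\R^+,\,r^2g+dr^2)$ is K\"ahler, and $3$-Sasakian if the cone
is hyper-K\"ahler; see \cite{BG08}. The curvature $\bar R$ of $C$ has kernel
$\Delta=\N\oplus\R\partial_r$, which is a complex subspace. On $TM$, the Ricci
tensor of $C$ is $\Ric-2n\,g$. We use the following classical facts.
\begin{enumerate}[1)]
\item Let $M$ be complete. On the open set where $\dim\N_x$ is minimal, $\N$ is
integrable, and its leaves are complete, totally geodesic and of constant
curvature $1$ \cite{CM70,Fe70}.
\item If $M$ is complete, every non-radial geodesic of $C$ is defined on $\R$.
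\item Einstein metrics are real analytic \cite{DK81}. On a simply connected
analytic Riemannian manifold, a parallel tensor field on a connected open set
extends to a global one \cite[II.10]{KN63}.
\end{enumerate}

\begin{df}
We call $M$ \emph{of quadric type} at a point if $\Delta$ has complex dimension
two there and
\begin{equation}\label{quadric}
\bar R(Y,JY,JY,Y)=c\,\big(2\mu(Y,Y)^2-|Q(Y,Y)|^2\big)\qquad\forall\, Y\in\Delta^\perp .
\end{equation}
Here $c\neq0$ is real, $\mu$ is a nondegenerate Hermitian form on
$\Delta^\perp$, $j$ is an antilinear map with $j^2=-1$, and
$Q(Y,Z):=\mu(Y,jZ)$ is symmetric.
\end{df}
By polarization, \eqref{quadric} means that $\bar R(X,\bar Y,Z,\bar V)$ is a
non-zero real multiple of
\begin{equation}\label{polar}
\mu(X,Y)\mu(Z,V)+\mu(X,V)\mu(Z,Y)-Q(X,Z)\overline{Q(Y,V)}.
\end{equation}

\section{A new class of Sasakian manifolds with nullity of rank three}
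\subsection{Reductions of quadric cones}

Let $d\geq3$, and let $a_i,b_i$ $(1\le i\le d)$ be positive integers such that
\[
a_i-b_i=\delta\ \text{ is independent of } i,\qquad
\gcd(a_i,b_l)=1\ \text{ for } i\neq l .
\]
Put $p_i:=\sqrt{a_ib_i}$. On Euclidean $\C^{2d}=\{(z,w)\}$ we define
\[
A(z,w):=(a_iz_i,\,-b_iw_i)_i,\qquad
j(z,w):=\Big(\frac{p_i}{a_i}\bar w_i,\,-\frac{p_i}{b_i}\bar z_i\Big)_i ,
\]
and $\mu(Y,Z):=\langle AY,Z\rangle$, $Q(Y,Z):=\mu(Y,jZ)$. Then $j^2=-1$, and $Q$
is the symmetric form with $Q(P,P)=2\sum p_iz_iw_i$ for $P=(z,w)$.

The circle $e^{itA}$ multiplies $Q$ by $e^{it\delta}$. Hence it acts on the
K\"ahler cone $\{P\ne0\ |\ Q(P,P)=0\}$, with moment map a multiple of
$\mu(P,P)$. Let
\[
\Sigma:=\{P\neq0\ |\ Q(P,P)=\mu(P,P)=0\}.
\]
Each point of $\Sigma$ has $z_i\ne0\ne w_l$ for some $i\neq l$, so the circle
acts freely on $\Sigma$. The K\"ahler quotient $\Sigma/S^1$ is the cone over a
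compact Sasakian manifold (compare \cite{GO01}),
\[
M(a,b):=(\Sigma\cap S^{4d-1})/S^1,\qquad \dim M(a,b)=4d-5 .
\]
The vectors $(\sqrt{a_i}\,z_i)$ and $(\sqrt{b_i}\,\bar w_i)$ identify
$\Sigma\cap S^{4d-1}$ with the Stiefel manifold of unitary $2$-frames in $\C^d$.
Therefore $M(a,b)$ is simply connected.

\subsection{Curvature and nullity}

\begin{prop}\label{prop.ex}
The manifold $M(a,b)$ is of quadric type at every point. In particular, $\N$ has
constant rank three.
\end{prop}
\begin{proof}
Let $P\in\Sigma$ and $L:=\langle P,jP\rangle_\C$. The form $\mu$ vanishes on
$L$, because $\mu(P,jP)=Q(P,P)=0$ and $\mu(jP,jP)=Q(P,jP)=-\mu(P,P)=0$. The
horizontal space at $P$ is
\[
\T=\{Y\ |\ \mu(Y,P)=\mu(Y,jP)=0\}.
\]
It is $j$-invariant, and $L$ is the radical of both $\mu$ and $Q$ on $\T$.

The vectors $AP$ and $AjP$ are orthogonal, since
$Q(AP,P)=\frac\delta2\, Q(P,P)=0$. They have the same squared length $\rho$,
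since $|AP|^2-|AjP|^2=\delta\,\mu(P,P)=0$. Differentiating the equations of
$\Sigma$ twice gives its second fundamental form on $\T$,
\[
\mathrm{II}(Y,Z)=-\rho^{-1}\big(\mathrm{Re}\,\mu(Y,Z)\,AP+Q(Y,Z)\,AjP\big).
\]
For the pair $(Y,iY)$, the Gauss equation gives the curvature
$\rho^{-1}(\mu(Y,Y)^2-2|Q(Y,Y)|^2)$. The vertical vector field is $iAP$, so
O'Neill's formula adds $3\rho^{-1}\mu(Y,Y)^2$. Thus \eqref{quadric} holds on all
of $\T$ with $c=2/\rho$, and \eqref{polar} shows that $L\subset\Delta$.

Conversely, let $X\in\T/L$ be in the kernel of \eqref{polar}. As
$\dim\T/L\geq2$, there is $Z\ne0$ in $\T/L$ with $Q(X,Z)=0$. Then
$\mu(X,Y)\mu(Z,Y)=0$ for all $Y$, whence $X=0$. So $\Delta=L$.
\end{proof}

\begin{theo}[Counterexamples]\label{thm.ex}
If $\delta\neq0$, then $M(a,b)$ is not Einstein, and hence not locally
$3$-Sasakian. If moreover the $a_i$ are not all equal, it is not locally
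homogeneous. In every dimension $4k+3\geq7$, there are infinitely many pairwise
non-isometric manifolds of this kind.
\end{theo}
\begin{proof}
Taking a trace in \eqref{polar}, we find that the Ricci curvature of the cone in
the direction $Y\in\Delta^\perp$ is
\[
2\rho^{-1}\big(\mu(Y,Y)\tr\mu+|\mu(Y,\cdot)|^2-|Q(Y,\cdot)|^2\big),
\]
with trace and norms taken on $\Delta^\perp$. For $i\neq l$, consider a unit
vector of $\Sigma$ whose only non-zero coordinates are $z_i$ and $w_l$. There
$\rho=a_ib_l$, and $\Delta^\perp$ is spanned by the axes of $z_s,w_s$ with
$s\neq i,l$. The Ricci curvatures of the cone along these axes are
\[
\frac{2(d-1)\,\delta\, a_s}{a_ib_l}\qquad\text{and}\qquad
-\frac{2(d-1)\,\delta\, b_s}{a_ib_l}.
\]
They do not vanish if $\delta\ne0$. The scalar curvature of the cone at this
point is $4(d-1)(d-2)\delta^2/(a_ib_l)$. It depends on $(i,l)$ unless all the
$a_i$ agree.

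Finally, $a=(2,\ldots,2,t+1)$ and $b=(1,\ldots,1,t)$ are admissible for every odd
$t\geq3$. The Ricci curvatures above are unbounded as $t\to\infty$, so infinitely
many isometry classes occur.
\end{proof}

\section{The space of leaves}

From now on, $M$ is a connected complete Sasakian manifold, not of constant
curvature, with $\dim\N_x\geq2$ everywhere. We work on the open set where
$\Delta$ has its minimal complex rank $k\geq2$, and we put $m:=n+1-k\geq1$.

\subsection{Structure equations}

The leaves of $\N$ are finite quotients of $S^{2k-1}$. By Reeb stability, each
leaf has a neighbourhood with a finite cover $S^{2k-1}\times O$, foliated by the
spheres, where $O$ is a ball of dimension $2m$. Let $\pi:C'\to O$ be the cone
over this cover.

The fibres of $\pi$ are simply connected and tangent to the kernel of $\bar R$.
Hence $TC'$, with its Levi-Civita connection, is the pull-back of a Hermitian
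bundle $\T\to O$ with a unitary connection $\nabla$. The fibres are totally
geodesic, so $\Delta$ is the pull-back of a subbundle $L$. The Euler field
$r\partial_r$ identifies $C'$ with $L\setminus 0$. Put $E:=L^\perp$ and write
\[
\nabla=D+\theta+\theta',\qquad \theta_X:L\to E,\qquad
\theta'_X=-\theta_{\bar X}^{\,*}:E\to L,
\]
where $D$ preserves $L$ and $E$, and $X\in V:=TO\ox\C$.

The covariant derivative of the Euler field is the identity. Therefore a tangent
vector $Y$ at $q\in L\setminus0$ has $E$-component $\theta_{\pi_*Y}\,q$, and
$X\mapsto\theta_Xq$ is a real isomorphism $TO\to E$. Setting
$K_q:=\{X\in V\,|\,\theta_Xq=0\}$, we obtain
\begin{equation}\label{split}
V=K_q\oplus\bar K_q .
\end{equation}
The summands are the projections of $T^{0,1}_qC'$ and $T^{1,0}_qC'$.

The curvature $\Omega$ of $\nabla$ annihilates $L$. It annihilates no non-zero
vector of $E$, and $\Omega(X,\cdot)=0$ implies $X=0$. The blocks of $\Omega$ and
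of its Bianchi identity give
\begin{gather}
d^D\theta=0,\quad d^D\theta'=0,\quad F_L=-\theta'\wedge\theta,\quad
F_E=\Omega-\theta\wedge\theta',\label{gauss}\\
\Omega\wedge\theta=0,\qquad \theta'\wedge\Omega=0,\qquad d^D\Omega=0,\label{bianchi}
\end{gather}
where $F_L$ and $F_E$ are the curvatures of $D$.

\begin{prop}\label{prop.rank}
One has $k=2$, and $\theta:V\to H\ox E$ is an isomorphism, where $H:=L^*$.
\end{prop}
\begin{proof}
From $\Omega\wedge\theta q=0$ we get $\Omega(K_q,K_q)=0$. Let $q,q'$ be
independent, and let $q''$ run through the non-zero vectors of their span. A
covector vanishing on all $K_{q''}$ has the form $u(q'')\circ\theta q''$, where
$u$ is holomorphic and homogeneous of degree $-1$ on $\C^2\setminus0$. So it is
zero, and the spaces $K_{q''}$ span $V$.

A vector $X\in K_q\cap K_{q'}$ lies in every $K_{q''}$. Hence
$\Omega(X,\cdot)=0$ and $X=0$. Thus $(\theta q,\theta q'):V\to E\oplus E$ is an
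isomorphism for any independent $q,q'$.

If there were a third independent vector $q_3$, we could write
$\theta q_3=f\circ\theta q+f'\circ\theta q'$ with $f,f'\in\mathrm{End}\,E$. For
an eigenvalue $s$ of $f$, the pair $(q_3-sq,\,q')$ would contradict what we have
just shown.
\end{proof}

\subsection{The curvature quartic and its centroid}

We identify $V$ with $H\ox E$. By \eqref{gauss}, $D$ is then a torsion-free
connection on $V$, though not necessarily a real one. The spaces $K_q$ are the
spaces $h\ox E$, and $\Omega$ vanishes on them. So
\[
\Omega(h\ox x,h'\ox y)z=\varepsilon(h,h')\,W(x,y,z),
\]
where $\varepsilon$ is a local area form on $H$. We regard $W$ as having values
in $\Lambda^2L\ox E$. The first and third equations of \eqref{bianchi} say that
\begin{equation}\label{U}
W(x,y,z)\quad\text{and}\quad U_h(e,x,y,z):=(D_{h\ox e}W)(x,y,z)
\quad\text{are totally symmetric.}
\end{equation}
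Moreover $W$ is nondegenerate: $W(x,\cdot,\cdot)=0$ implies $x=0$.

Put $B^{hh'}(x,z):=h'(\theta'_{h\ox x}z)$. The second equation of
\eqref{bianchi} says that $B^{hh'}(v,W(x,y,z))$ is totally symmetric in
$v,x,y,z$. If $h\neq0$ annihilates $q$ and $h'=\langle\cdot,q\rangle$, then
$B^{hh'}$ is nondegenerate by \eqref{split}. We fix such a form $B$ locally. Then
\[
S(v,x,y,z):=B(v,W(x,y,z))
\]
is a nondegenerate quartic form. In particular, the values of $W$ span $E$.

\begin{df}
The \emph{centroid} is
$\A:=\{a\in\mathrm{End}\,E\ |\ W(ax,y,z)=W(x,ay,z)\}$. It acts on $V$ by
$1\ox a$. An element of $\A$ is \emph{real} if it commutes with the conjugation
of $V$, and $\A_\R$ denotes the set of real elements.
\end{df}

\begin{lem}\label{lem.A}
The centroid is a commutative algebra, invariant under conjugation. There are
$c^{hh'}\in\A$ with $B^{hh'}(x,\cdot)=B(c^{hh'}x,\cdot)$.
\end{lem}
\begin{proof}
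For $a,a'\in\A$ we have $W(aa'x,y,z)=W(x,a'y,az)=W(a'ax,y,z)$. Hence $aa'=a'a$,
and this product lies in $\A$. The last claim follows because
$S(c^{hh'}v,x,y,z)$ is symmetric.

The centroid consists of the endomorphisms of $V$ which preserve all $K_q$ and
satisfy $\Omega(aX,Y)=\Omega(X,aY)$. For $h'=\langle\cdot,q\rangle$ we have
$\bar K_q=\{\sum h_i\ox x_i\,|\,\sum c^{h_ih'}x_i=0\}$. By commutativity, $\A$
preserves all $\bar K_q$ as well. Since
$\Omega(\bar X,\bar Y)=-\Omega(X,Y)^*$, it follows that $\bar\A=\A$.
\end{proof}

\subsection{Analyticity}

\begin{prop}\label{prop.an}
The metric is real analytic on the set where $\N$ has minimal rank.
\end{prop}
\begin{proof}
The quotient $Z=C'/\C^*=\mathbb P(L)$ is a complex manifold, fibred by rational
curves with normal bundle $\mathcal O(1)^m$. The pull-back of $\nabla$ makes the
pull-back of $\T$ a holomorphic bundle on $Z$, trivial on these curves.

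By Kodaira's theorem \cite{Ko62}, the curves close to a given one form a complex
manifold $\mathcal X$ of dimension $2m$, with tangent space $H\ox E$. By
Proposition \ref{prop.rank}, $O$ is locally a totally real submanifold of
$\mathcal X$ of maximal dimension. The Ward transform \cite{Wa77,Ma88} extends
$\T$ to a holomorphic bundle on $\mathcal X$, whose fibres are the spaces of
sections along the curves. It also provides a holomorphic connection, for which
local holomorphic sections over $Z$ are parallel along the fibres of the
incidence manifold over $Z$.

Restrict this connection to $O$ and pull it back to $Z$. By the last property,
its $(0,1)$-part is the given $\bar\partial$-operator. So it agrees with $\nabla$
on every $K_q$, and hence on $V$. Thus $\nabla$ extends holomorphically to
$\mathcal X$. The ranks of holomorphic bundle maps are not larger near $O$ than
along $O$. Hence the kernel $L$ and the image $E$ of the curvature extend
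holomorphically, and so do $\theta$ and $\theta'$.

Now consider the Hermitian metric of $\T$ as a section over $O$ of the analytic
bundle of all Hermitian metrics over $\mathcal X$. This section is horizontal,
and
\[
T_xO=\{\xi\in T_x\mathcal X\ |\ \theta'_\xi+\theta_\xi^{\,*}=0\}.
\]
The real linear map $\xi\mapsto\theta'_\xi+\theta^*_\xi$ depends analytically on
the point and on the metric, and it has rank $2m$ along the section. Composing it
with a fixed projection onto its image at one point, we obtain an analytic
distribution of rank $2m$. The section is an integral manifold of dimension $2m$
of this distribution. It is swept out by analytic flows, hence analytic.
Therefore $O$, $L|_O$, $\nabla$ and the metric of $\T$ are analytic, and so is
$\bar g$.
\end{proof}

\section{Triviality of the centroid}

In this section we assume that $g$ is analytic. The dimension of $\A$ is locally
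constant on a dense open subset of $O$. There $\A$ is a smooth bundle, and we
restrict to this set. We prove that $\A=\C$.

\subsection{Idempotents}

\begin{prop}\label{prop.idem}
The centroid contains no idempotent other than $0$ and $1$.
\end{prop}
\begin{proof}
By taking a spectral projection, we can extend an idempotent $f\ne0,1$ to a
smooth idempotent section. Let $E=E_1\oplus E_2$ be the corresponding splitting,
so that $W(E_1,E_2,\cdot)=0$. Let $E_i'$ be the span of $W(E_i,E_i,E_i)$. Since
$B(E_1,E_2')=B(E_2,E_1')=0$, we have $E=E_1'\oplus E_2'$.

For sections $x,y$ of $E_1$ and $z,w$ of $E_2$, the symmetry \eqref{U} gives
\[
W(D_{h\ox z}w,x,y)=-U_h(z,w,x,y)=W(D_{h\ox x}y,z,w).
\]
The left side lies in $E_1'$ and the right side in $E_2'$, so both vanish. Hence
$E_i$ is parallel along $V_i:=H\ox E_i$. Then $V_i$ is involutive, and
$F_E(V_i,V_i)$ preserves $E_i$. By \eqref{gauss}, so does $\Omega(V_i,V_i)$,
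that is, $E_i'=E_i$. Therefore
\[
\Omega(fX,Y)=\Omega(X,Y)f=f\,\Omega(X,Y).
\]
Taking adjoints gives $f^*=\bar f\in\A$. Thus $f$ is a normal idempotent, and
$f=f^*=\bar f$.

Now $E_1\perp E_2$, the $V_i$ are real, and $D$ is unitary. So both $E_1$ and
$E_2$ are parallel in all directions. For $X\in V_1$ and $Y\in V_2$ we have
$\Omega(X,Y)=0$. By \eqref{gauss}, the component $E_2\to E_1$ of $F_E(X,Y)$ is
$\theta_X\theta_{\bar Y}^{\,*}$, and this must vanish. But it does not vanish for
$X=h\ox x$ and $\bar Y=h\ox z$ with $h,x,z\neq0$.
\end{proof}

\subsection{Nilpotent elements}

For a section $a$ of $\A$, put $\beta(X):=\frac12[a,D_Xa]$. Since $\A$ is
commutative, $\beta$ depends only on the value of $a$ at the point. We write
$\equiv$ for equality up to an error $O(|a^2|)$, locally uniformly in the point
and in the value of $a$.

\begin{lem}\label{lem.der}
Let $a$ be a real section of $\A$. Up to errors $O(|a^2|)$,
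\begin{enumerate}[\normalfont 1)]
\item $W(\beta(h\ox z)x,y,w)$ is symmetric in $z,y,w$;
\item $\sigma(X):=D_{aX}a-\beta(X)$ lies in $\A_\R$ for every real $X$.
\end{enumerate}
\end{lem}
\begin{proof}
We fix $h$ and omit it. As $a^2$ is a section of the subbundle $\A$, its
derivatives lie in $\A$ up to $O(|a^2|)$. Also $\beta=aDa-\frac12D(a^2)$.
Differentiating $W(ax,ay,w)=W(a^2x,y,w)$ in the direction $z$, we get
\begin{equation}\label{Uaa}
U(z,ax,ay,w)\equiv-W(\beta(z)x,y,w)-W(\beta(z)y,x,w).
\end{equation}
The left side is symmetric in $z,w$. Take a fifth vector $v$ and set
\[
d_x:=S(\beta(z)x,y,w,v)-S(\beta(w)x,y,z,v).
\]
Define $d_y$ and $d_v$ by exchanging $x$ with $y$ and with $v$. Then
\eqref{Uaa} gives $d_x+d_y\equiv0$. Renaming the vectors gives
$d_x+d_v\equiv0$ and $d_y+d_v\equiv0$. Hence $d_x\equiv0$, which is 1).

Differentiating the definition of $\A$ shows that $U(e,ax,z,w)+W((D_ea)x,z,w)$ is
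symmetric in $x,z$. Put $e=ay$. By \eqref{U}, \eqref{Uaa} and 1), the first term
is $\equiv-W(\beta(y)x,z,w)$ plus a term symmetric in $x,z$. Hence $\sigma(X)$
lies in $\A$ up to $O(|a^2|)$, for all $X\in V$.

It remains to check reality. Since $D$ is torsion-free, the Nijenhuis tensor of
the real endomorphism $a$ of $TO$ is $\sigma_1(X)Y-\sigma_1(Y)X$, where
$\sigma_1:=\sigma-\frac12D(a^2)$. This tensor is real. So
$\tau(X):=\sigma_1(X)-\overline{\sigma_1(\bar X)}$ satisfies
$\tau(X)Y=\tau(Y)X$, and $\tau$ has values in $\A$ up to $O(|a^2|)$. Taking
$X=h\ox x$ and $Y=h'\ox y$ with $h,h'$ independent gives $\tau\equiv0$. Finally,
$D$ differs from its conjugate by a tensor, so $D(a^2)$ is real up to $O(|a^2|)$.
\end{proof}

\begin{theo}[Triviality of the centroid]\label{thm.cent}
One has $\A=\C$ on a dense open subset of $O$.
\end{theo}
\begin{proof}
Suppose that $\dim\A>1$ on an open set. By Proposition \ref{prop.idem}, the
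trace-free elements of $\A$ are nilpotent. A suitable power of a real trace-free
section is, on a smaller open set, a real section $a$ of constant non-zero rank
with $a^2=0$. Among all such local sections, we choose one of minimal rank.

\smallskip\noindent\emph{Step 1: the quotient $G:=E/\ker a$.}
The map $W(a\,\cdot,\cdot,\cdot)$ is symmetric and nondegenerate on $G$. Let
$\A_a$ be its centroid. Composition with $a$ identifies $\A_a$ with the elements
of $\A$ whose image lies in $\im a$. Hence $\A_a$ is a commutative algebra with a
conjugation.

On a smaller open set, its real form is a field. Otherwise it would have a local
section $f\neq0$ which is idempotent and different from $1$, or nilpotent, and
$af$ would have smaller rank. So there are two cases. Either $\A_a=\C$, and we
put $G_1=G_2=G$. Or $\A_a=\C\oplus\C$, and $G=G_1\oplus G_2$, where conjugation
interchanges $H\ox G_1$ and $H\ox G_2$.

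\smallskip\noindent\emph{Step 2: a geodesic vector field.}
Fix a complement $G_0$ of $\ker a$ in $E$. Over $C'$, consider the bundle of
triples $(a,y,\ell)$, where $a\in\A_\R$ is close to the chosen section,
$y\in G_0\setminus0$ and $\ell\in L$. At a base point $q$, such a triple defines
the tangent vector $T:=\ell+ay$. It projects to $a\xi$, where $\xi\in TO$ is
given by $\theta_\xi q=y$.

We define a smooth vector field on this bundle. The base point moves with
velocity $T$. The derivative of $a$ is that of any real section through $a$,
minus the orthogonal projection of $\sigma(\xi)$ to $\A_\R$. This does not depend
on the section, and by Lemma \ref{lem.der},
\[
D_Ta\equiv\tfrac12[a,D_\xi a].
\]
The derivatives of $y$ and $\ell$ are fixed by requiring
$\nabla_TT\perp L\oplus aG_0$.

Along a trajectory we have $D_T(a^2)=O(|a^2|)$. So if $a^2=0$ initially, it
remains zero. Then $D_Ta$ is a commutator with $a$, and the rank of $a$ is
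constant.

Fix $p\in C'$. We start trajectories from a hypersurface through $p$ transverse
to $T$, using the chosen section $a$ as initial value. They fill a neighbourhood
of $p$, on which we obtain smooth fields $a,y,\ell,T$ with $a^2=0$ and
$aG_0=\im a$. We may compute $\beta$ with this field $a$, so
\begin{equation}\label{Ta}
D_Ta=aD_\xi a=-(D_\xi a)a .
\end{equation}
Together with $\theta_{a\xi}L\subset\im a$, this shows that
$\nabla_TT\in L\oplus\im a$. Hence $\nabla_TT=0$. It also shows that
$\F:=L\oplus\ker a$ is parallel along $T$.

As $W(ax,\cdot,\ker a)=0$, we have
\begin{equation}\label{null}
\bar R(T',\cdot)\F=0,\qquad\bar R(T',\F)=0
\qquad\text{for } T'\in L\oplus\im a\subset\F .
\end{equation}
In particular, the Jacobi operator of $T$ vanishes. Let $\gamma$ be the geodesic
with $\gamma(0)=p$ and $\dot\gamma=T$. In a parallel frame along $\gamma$, the
Riccati equation for $\mathcal C:=\nabla T$ has the solution
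\begin{equation}\label{ricc}
\mathcal C(t)=\mathcal C_0(1+t\,\mathcal C_0)^{-1}\qquad\text{for small } t.
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the initial direction.}
For $Y\in T_pC'$ and $X=\pi_*Y$, we have
$\mathcal C_0Y=\theta_X\ell+(D_Ya)y$ modulo $\F$, and $a(D_Ya)y=\beta(X)y$. By
Lemma \ref{lem.der} 1), the map $z\mapsto\beta(h\ox z)y$ belongs to $\A$, and its
image lies in $\im a$. So it defines an element of $\A_a$, which depends linearly
on $h$. Hence there are $\alpha_1,\alpha_2\in L$, depending only on $a(p)$ and
$y(p)$, such that the $G_i$-component of $\mathcal C_0Y$ in $\T/\F=G$ is that of
$\theta_X(\ell+\alpha_i)$.

We choose $y(p)$ with class in $G_1$, and $\ell(p):=-p-\alpha_1$. Then
$\mathcal C_0$ descends to $G$, and the $G_1$-component of $\mathcal C_0Y$ is
minus that of $Y$. In the first case of Step 1, this means $\mathcal C_0=-1$ on
$G$.

In the second case, write $X=\zeta+\bar\zeta$ with $\zeta\in\bar K_p$. The
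splitting \eqref{split} is $\A$-invariant. So for $Y\in G_i$, the class of
$\zeta$ lies in $H\ox G_i$ and that of $\bar\zeta$ in the other summand.
Therefore $\mathcal C_0$ preserves $G_2$ and is complex linear on it, while its
component $G_1\to G_2$ is antilinear.

Let $\mathcal C'$ and $\mathcal C''$ be the linear and antilinear parts of
$\mathcal C$. In both cases, \eqref{ricc} gives, modulo $\F$,
\begin{equation}\label{CC}
\mathcal C'(t)=-\frac1{1-t}\ \text{ on } G_1,\qquad
\mathcal C''(t)=0\ \text{ on } G_2,\qquad \mathcal C(t)G_2\subset G_2 .
\end{equation}

\smallskip\noindent\emph{Step 4: the curvature blows up.}
Put $\kappa(Y,X,Z):=\bar R(T,\bar X,Y,\bar Z)$, where $T$ stands for its
$(1,0)$-part. By \eqref{null}, $\kappa$ depends only on classes modulo $\F$. Also
by \eqref{null}, $\bar R(T,\cdot,T,\cdot)$ and $\bar R(T,\bar T,\cdot,\cdot)$
vanish near $p$. The second Bianchi identity of a K\"ahler metric now gives
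\begin{align*}
(\nabla_{\dot\gamma}\kappa)(Y,X,Z)
&=(\nabla_Y\bar R)(T,\bar X,T,\bar Z)+(\nabla_{\bar X}\bar R)(T,\bar T,Y,\bar Z)\\
&=-2\kappa(\mathcal C'Y,X,Z)-\kappa(Y,\mathcal C'X,Z)
-\bar R(\mathcal C''X,\bar T,Y,\bar Z).
\end{align*}
Take parallel fields $Y,X,Z$ along $\gamma$, with the classes of $Y$ in $G_1$ and
of $X$ in $G_2$. By \eqref{ricc} and \eqref{CC}, the function
\[
\phi(t):=(1-t)^2\,\kappa\big(Y,(1+t\,\mathcal C_0)X,Z\big)
\]
is constant for small $t$.

We can arrange that $\phi(0)\neq0$. Indeed, the $(1,0)$-part of $T(p)$ projects
to a non-zero vector $\zeta\in\bar K_p\cap(H\ox aG_1)$. The form
$\Omega(\zeta,\cdot)$ is non-zero and vanishes on $\bar K_p$. Moreover,
$\Omega(\zeta,\bar\eta)Y$ depends only on the $G_1$-components of $\bar\eta$ and
$Y$, that is, on the $G_2$-component of $\eta$ and the $G_1$-component of $Y$.

The geodesic $\gamma$ is not radial, so it extends to all of $\R$ in the cone
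over $M$. The function $\phi$ is then defined and analytic on $\R$. Hence
$0\ne\phi(0)=\phi(1)=0$, a contradiction.
\end{proof}

\section{The two types of complete manifolds}
\subsection{The form of the quartic}

We work on the dense open set where $\A=\C$. By Lemma \ref{lem.A},
\[
\theta'_{h\ox x}z=B(x,z)\,\nu(h)
\]
for an isomorphism $\nu:H\to L$. Since $\theta'_X=-\theta_{\bar X}^{\,*}$, the
conjugation of $V$ is a tensor product $j_H\ox j$ of antilinear maps, where
$B(x,z)=\langle z,jx\rangle$. By \eqref{split}, $j_H$ fixes no line. After
rescaling $B$ and $\nu$, we therefore have $j_H^2=-1$ and $j^2=-1$. In
particular, $m$ is even and $\dim M=2m+3\equiv3 \pmod 4$.

For $m\geq2$, a $1$-form $\Gamma$ on $V$ with values in
$\mathfrak{gl}(H)\ox1+1\ox\mathfrak{gl}(E)$ and with $\Gamma_XY=\Gamma_YX$ has
the form
\[
\Gamma_{h\ox x}(h'\ox y)=\Upsilon(h'\ox x)\,h\ox y+\Upsilon(h\ox y)\,h'\ox x,
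\qquad \Upsilon\in V^* ;
\]
this is the first prolongation computed in \cite{KNa64}. As $d^D\theta'=0$, it
applies to $\Gamma=(\theta')^{-1}D\theta'$. Hence there is a $1$-form $s$ such
that, for $X=h\ox x$,
\begin{equation}\label{DB}
\begin{split}
(D_XB)(y,z)&=\Upsilon(h\ox y)B(x,z)+s(X)B(y,z),\\
(D_X\nu)(h')&=\Upsilon(h'\ox x)\nu(h)-s(X)\nu(h').
\end{split}
\end{equation}

\begin{lem}\label{lem.P}
Define $P\in\mathrm{End}\,E$ by $B(Pu,z)=B(u,z)+B(z,u)$. There is a symmetric
bilinear form $\lambda$ such that $P\,W(x,x,x)=3\lambda(x,x)\,x$.
\end{lem}
\begin{proof}
Let $F:=F_E(h\ox x,h'\ox x)$ with $\varepsilon(h,h')=1$. Differentiate the first
equation of \eqref{DB} once more and use the Ricci identity. This shows that, as
a function of $z$, the expression $B(Fx,z)+B(x,Fz)$ is a multiple of $B(x,z)$.

By \eqref{gauss}, $Fz$ differs from $W(x,x,z)$ by a multiple of $B(x,z)\,x$. So
\[
B(W(x,x,x),z)+B(x,W(x,x,z))=B(P\,W(x,x,x),z)
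\]
is a multiple of $B(x,z)$ too; the equality uses the symmetry of $S$. Thus the
cubic map $P\,W(x,x,x)$ is everywhere proportional to $x$.
\end{proof}

\begin{prop}\label{prop.hk}
If $\lambda=0$ on an open set, then the cone has a parallel complex symplectic
form on some open set.
\end{prop}
\begin{proof}
The values of $W$ span $E$, so $P=0$ and $B$ is skew-symmetric. Putting $y=z$ in
\eqref{DB} gives $\Upsilon=0$. Hence $F_L$ preserves the line spanned by the
nondegenerate form $\nu(h_1,h_2):=h_2(\nu(h_1))$.

By \eqref{gauss}, $F_L(h\ox x,h\ox y)=-2B(x,y)\,\nu(h)\ox h$. The endomorphism
$\nu(h)\ox h$ sends $\nu$ to the form
\[
(h_1,h_2)\mapsto\big(\nu(h,h_1)+\nu(h_1,h)\big)\,\nu(h,h_2).
\]
This form has rank at most one and is a multiple of $\nu$, so it is zero. Thus
$\nu$ is skew-symmetric.

Define a symplectic form $\omega$ on $\T$ by $\omega|_E=B$, $\omega(L,E)=0$ and
$\omega(q,\nu(h))=-h(q)$. It is invariant under $\theta+\theta'$, so \eqref{DB}
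gives $\nabla\omega=s\ox\omega$. Since $\Omega$ annihilates $L$, we have $ds=0$.
A local multiple of $\omega$ is therefore parallel.
\end{proof}

\begin{prop}\label{prop.quad}
Where $\lambda\neq0$, the manifold is of quadric type, and the Ricci tensor of
the cone is indefinite.
\end{prop}
\begin{proof}
By Lemma \ref{lem.P}, $P$ is invertible. With $\Pi:=P^{-1}$ we have
\begin{equation}\label{W}
W(x,y,z)=\lambda(x,y)\Pi z+\lambda(y,z)\Pi x+\lambda(z,x)\Pi y .
\end{equation}
The nondegenerate form $Q(x,z):=B(x,\Pi z)$ satisfies
$Q(Pu,Pv)=B(u,v)+B(v,u)$. Hence it is symmetric, and
\[
Q(\Pi x,z)+Q(x,\Pi z)=Q(x,z),\qquad \tr\Pi=m/2 .
\]
The $1$-form $z\mapsto S(z,x,x,x)=3\lambda(x,x)Q(z,x)$ on $E$ is closed, since
$S$ is symmetric. Thus $\lambda(x,\cdot)$ and $Q(x,\cdot)$ are proportional for
all $x$, and $\lambda$ is a non-zero multiple of $Q$.

Taking traces in \eqref{W} gives $\tr\Omega=(\frac m2+1)\,\varepsilon\ox\lambda$.
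This is a nondegenerate imaginary $2$-form. By \eqref{W}, the contraction of
$\Omega$ with its inverse is a non-zero real multiple of $\Pi$. As $\Omega$ is
skew-Hermitian, $\Pi$ is Hermitian. Put $\mu(x,z):=\langle\Pi x,z\rangle$. Then
$Q(x,z)=\mu(x,jz)$.

At $p\in L\setminus0$, choose $h\in H$ with $\bar K_p=h\ox E$ and $h(p)=1$. For
$X,Y\in E$, the vectors $X^{1,0}$ and $\bar Y$ project to $h\ox X$ and
$j_Hh\ox jY$. So $\bar R(X,\bar Y,Z,\bar V)$ is a fixed non-zero multiple of
$\langle W(X,jY,Z),V\rangle$. Insert \eqref{W}, and use
\[
Q(X,jY)=-\mu(X,Y),\qquad \mu(jY,V)=\overline{Q(Y,V)}.
\]
We obtain a multiple of \eqref{polar}. The factor is real, because holomorphic
sectional curvatures are real.

Finally, the formula for $\tr\Omega$ shows that the Ricci tensor of the cone is a
non-zero multiple of $\mu$ on $E$. It is indefinite, since
$\mu(jY,jY)=-\mu(Y,Y)$.
\end{proof}

\subsection{The structure theorem}

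\begin{theo}[Structure of complete Sasakian manifolds with large nullity]
\label{thm.main}
Let $M^{2n+1}$ be a connected complete Sasakian manifold, not of constant
curvature, with $\dim\N_x\geq2$ for all $x$. Assume that $\N$ has constant rank
or that $g$ is real analytic. Then $g$ is real analytic,
$\dim M\equiv3\pmod4$, and $\N$ has rank three on a dense open set. Moreover,
exactly one of the following holds:
\begin{enumerate}[\normalfont 1)]
\item the Sasakian structure of the universal cover of $M$ extends to a
$3$-Sasakian structure;
\item on a dense open set, $M$ is of quadric type and $\Ric-2n\,g$ is indefinite.
\end{enumerate}
Both cases occur for compact manifolds in every dimension $4k+3\geq7$.
\end{theo}
\begin{proof}
If $\N$ has constant rank, $g$ is analytic by Proposition \ref{prop.an}. So in
either case the set of minimal rank is open and dense. The rank there is three by
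Proposition \ref{prop.rank}. Theorem \ref{thm.cent} allows us to apply the
previous subsection, which gives the dimension.

If $\lambda$ vanishes on no open set, Proposition \ref{prop.quad} gives 2).
Otherwise, Proposition \ref{prop.hk} and analyticity give a parallel complex
symplectic form $\omega$ on the cone over the universal cover. The antilinear map
$I$ defined by $\omega(Y,Z)=\langle Y,IZ\rangle$ is parallel, and it is
skew-symmetric for $\bar g$. Hence $I(-I^2)^{-1/2}$ is a parallel orthogonal
complex structure anticommuting with $J$. The cone is hyper-K\"ahler, which is 1).

The two cases exclude each other, since $3$-Sasakian metrics satisfy
$\Ric=2n\,g$. The manifolds $M(a,b)$ realize 1) for $\delta=0$ and 2) for
$\delta\ne0$.
\end{proof}

\begin{cor}\label{cor.E}
A connected complete Sasaki--Einstein manifold with $\dim\N_x\geq2$ for all $x$
has constant curvature or is locally $3$-Sasakian. If $\N$ has constant rank, the
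Einstein condition can be replaced by either of the inequalities
$\Ric\geq2n\,g$ and $\Ric\leq2n\,g$.
\end{cor}
\begin{proof}
Einstein metrics are analytic, and each of the hypotheses rules out case 2) of
Theorem \ref{thm.main}.
\end{proof}

\begin{rem}
In case 2), Theorem \ref{thm.main} determines the algebraic form of the curvature
tensor. It does not assert that $M$ is locally one of the manifolds $M(a,b)$, or
an analogue of them with real weights.
\end{rem}

\end{document}
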